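\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Thresholds for the fixed point and the interpolation properties for sublogics of $\mathbf{IL}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\CL}{\mathbf{CL}}
\newcommand{\IL}{\mathbf{IL}}
\newcommand{\J}[1]{\mathbf{J#1}}
\newcommand{\R}[1]{\mathbf{R#1}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cP}{\overline{\Pi}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\yes}{$\checkmark$}
\newcommand{\no}{$\times$}

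\begin{document}

\maketitle

\begin{abstract}
We determine which logics have the fixed point property and which have the Craig interpolation property in two infinite families of sublogics of the interpretability logic $\IL$.
The first consists of all logics axiomatized over $\IL^-$ by some of $\J{1}$, $\J{2}$, $\J{2}_+$, $\J{4}$, $\J{4}_+$ and $\Diamond^n A \rhd A$.
The second consists of all logics defined by path conditions on Veltman frames.
In both families, Craig interpolation is equivalent to uniform Lyndon interpolation.
We also prove that the fixed point property and the Craig interpolation property are undecidable for finitely axiomatized logics between $\CL$ and $\IL$.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

The provability logic $\GL$ has the fixed point property (FPP): every equation $p \leftrightarrow A(p)$ in which $p$ occurs only under modal operators has an explicit solution \cite{Sam76}.
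It also has the Craig interpolation property (CIP), and Smory\'nski \cite{Smo78} showed how to recover FPP from CIP and the uniqueness of fixed points (UFP).
For the interpretability logic $\IL$, UFP and FPP are due to de Jongh and Visser \cite{DeJVis91}, and CIP is due to Areces, Hoogland and de Jongh \cite{AHD01}.
Horvat, Sierra Miranda and Studer \cite{HSS25} recently proved uniform interpolation for $\IL$.

Kurahashi and Okawa \cite{KO21} studied twenty logics between a base logic $\IL^-$ and $\IL$, twelve of which are complete for relational semantics.
Iwata, Kurahashi and Okawa \cite{IKO24} classified these twelve.
They proved that FPP and CIP hold exactly for $\IL^-(\J{2}_+, \J{5})$ and $\IL$.
They asked for a sharper threshold in a larger class of logics, and in particular whether $\IL^-(\J{2}, \J{4}_+, \J{5})$ has FPP.
Okawa \cite{Oka} then weakened $\J{5}$ to $\J{5}^n$: $\Diamond^n A \rhd A$.
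He proved FPP for $\IL^-(\J{2}_+, \J{5}^n)$, and the restricted property $\ell$FPP for $\IL^-(\J{4}, \J{5}^n)$.
Outside the sublogics of $\IL$, the logic $\IL^-(\mathbf{P})$ is known to have $\ell$FPP and CIP \cite{IKO22}.

Our first theorem covers all twenty logics and all their variants with $\J{5}^n$.
Here ULIP is the uniform Lyndon interpolation property.

\begin{thm}\label{Thm:A}
Every logic obtained from $\IL^-$ by adding a set of schemata among $\J{1}$, $\J{2}$, $\J{2}_+$, $\J{4}$, $\J{4}_+$ and $\J{5}^n$ $(n \geq 1)$ appears in Table \ref{Tab1} and has exactly the properties shown there.
\end{thm}

\begin{table}[ht]
\centering
\small
\begin{tabular}{|l||c|c|c|c|c|}
\hline
 & UFP & $\ell$FPP & FPP & CIP & ULIP \\
\hline\hline
$\IL^-(\J{2}_+, \J{5}^n)$, $\IL^-(\J{1}, \J{2}_+, \J{5}^n)$ & \yes & \yes & \yes & \yes & \yes \\
\hline
$\IL^-(\J{2}, \J{4}_+, \J{5}^n)$ & \yes & \yes & \no & \no & \no \\
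\hline
$\IL^-(\J{4}_+, \J{5}^n)$, $\IL^-(\J{1}, \J{4}_+, \J{5}^n)$ & \yes & \yes & \no & \no & \no \\
\hline
$\IL^-(\J{2}, \J{5}^n)$ & \no & \yes & \no & \no & \no \\
\hline
$\IL^-(\J{4}, \J{5}^n)$, $\IL^-(\J{1}, \J{4}, \J{5}^n)$ & \no & \yes & \no & \yes & \yes \\
\hline
$\IL^-(\J{5}^n)$, $\IL^-(\J{1}, \J{5}^n)$ & \no & \no & \no & \no & \no \\
\hline
$\IL^-(\J{4}_+)$, $\IL^-(\J{1}, \J{4}_+)$, & \yes & \no & \no & \no & \no \\
$\IL^-(\J{2}, \J{4}_+)$, $\IL^-(\J{2}_+)$, $\CL$ & & & & & \\
\hline
$\IL^-$, $\IL^-(\J{1})$, $\IL^-(\J{4})$, & \no & \no & \no & \no & \no \\
$\IL^-(\J{1}, \J{4})$, $\IL^-(\J{2})$ & & & & & \\
\hline
\end{tabular}
\caption{The classification, for every $n \geq 1$}\label{Tab1}
\end{table}

The second row answers the question of \cite{IKO24} in the negative.
The first row extends their interpolation theorem to every $n$, and the fifth row shows that CIP can hold without FPP.

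The schemata $\J{1}$, $\J{2}_+$ and $\J{5}^n$ all say that certain paths of $R$-steps and $S_w$-steps can be replaced by one $S_w$-step.
In the frames of $\IL$ this is true of every path.
So for any set $\Pi$ of words over $\{\sR, \sS\}$, we consider the logic $L_\Pi$ of the finite Veltman frames in which it is true of the paths labelled by words in $\Pi$.
These \textit{path logics} include the eight logics of the classification in \cite{IKO24} that prove $\J{4}_+$.
Let $\cP$ be the least set that contains $\Pi \cup \{\sS\}$ and is closed under replacing an occurrence of $\sS$ by a word of the set, and an occurrence of $\sR$ by $\sR\sR$.
We write $\varepsilon$ for the empty word.
We call $\Pi$ \textit{basic} if, for some $n, a, b \geq 1$,
\begin{itemize}
	\item $\Pi \subseteq \{\varepsilon, \sS\sS, \sR^n, \sR^a\sS, \sS\sR^b\}$;
	\item $\Pi$ contains $\sS\sR^b$ and at least one of $\sR^n$ and $\sR^a\sS$;
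	\item if $\sS\sS \in \Pi$, then $\sR^a\sS \in \Pi$ and $a \leq b$.
\end{itemize}

\begin{thm}\label{Thm:B}
Let $\Pi$ be any set of words.
\begin{enumerate}
	\item $L_\Pi$ has FPP if and only if $\cP$ intersects each of the three regular sets
\[
	\sR^+ \cup \sR^+\sS, \qquad \sS\sR^+ \cup \sS\sR^+\sS, \qquad (\sS\sR^+)^+.
\]
	\item $L_\Pi$ has CIP if and only if it has ULIP, if and only if $\cP = \overline{\Pi_0}$ for some basic set $\Pi_0$.
\end{enumerate}
\end{thm}

In particular, continuum many path logics have FPP but not CIP.
One would like a classification of all sublogics of $\IL$.
Our last theorem shows that there is no effective one.

\begin{thm}\label{Thm:C}
It is undecidable, given a theorem $A$ of $\IL$, whether the logic $\CL(A)$ has FPP.
The same is true of CIP and ULIP.
\end{thm}

Section \ref{Sec:Prelim} fixes the definitions and recalls the results we use.
Section \ref{Sec:FPP} constructs fixed points, and Section \ref{Sec:CIP} uses them to construct interpolants.
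Section \ref{Sec:CE} gives the counter models and completes the proofs of Theorems \ref{Thm:A} and \ref{Thm:B}.
Theorem \ref{Thm:C} is proved in Section \ref{Sec:Und}.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{$\IL$ and its sublogics}

Formulas are built from variables and $\bot$ by $\to$, $\Box$ and $\rhd$.
We write $\boxdot A$ for $A \land \Box A$.

\begin{defn}
The logic $\IL^-$ has the axioms and rules of $\GL$, the schemata
\[
	\J{3}\colon (A \rhd C) \land (B \rhd C) \to (A \lor B) \rhd C, \qquad \J{6}\colon \Box A \leftrightarrow (\neg A) \rhd \bot,
\]
and the rules $\R{1}$ $\dfrac{A \to B}{C \rhd A \to C \rhd B}$ and $\R{2}$ $\dfrac{A \to B}{B \rhd C \to A \rhd C}$.
\end{defn}

A \textit{logic} is an extension of $\IL^-$ closed under these rules and under substitution.
The least logic containing $L$ and $\Sigma$ is denoted by $L(\Sigma)$.
We use the following schemata, where $n, a, b \geq 1$.
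\begin{description}
	\item[$\J{1}$] $\Box(A \to B) \to A \rhd B$;
	\item[$\J{2}$] $(A \rhd B) \land (B \rhd C) \to A \rhd C$;
	\item[$\J{2}_+$] $(A \rhd (B \lor C)) \land (B \rhd C) \to A \rhd C$;
	\item[$\J{4}$] $A \rhd B \to (\Diamond A \to \Diamond B)$;
	\item[$\J{4}_+$] $\Box(A \to B) \to (C \rhd A \to C \rhd B)$;
	\item[$\J{5}^n$] $\Diamond^n A \rhd A$;
	\item[$\J{l}^a$] $A \rhd B \to \Diamond^a A \rhd B$;
	\item[$\J{r}^b$] $A \rhd (B \lor \Diamond^b B) \to A \rhd B$.
\end{description}
We have $\J{5} = \J{5}^1$, $\CL = \IL^-(\J{1}, \J{2})$ and $\IL = \CL(\J{5})$.

\begin{fact}[See \cite{KO21,IKO22}]\label{Fact:KO}
$\IL^-$ proves $\Box \neg A \to A \rhd B$ and $\Box(A \to B) \to (B \rhd C \to A \rhd C)$.
Over $\IL^-$, $\J{2}_+$ implies $\J{2}$ and $\J{4}_+$, each of $\J{2}$ and $\J{4}_+$ implies $\J{4}$, $\J{1}$ and $\J{2}$ together imply $\J{2}_+$, and $\J{5}^n$ implies $\J{5}^{n+1}$.
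\end{fact}

\subsection{Veltman frames and path logics}

In this paper, a \textit{Veltman frame} is a system $\seq{W, R, \{S_w\}_{w \in W}}$ in which $R$ is transitive and conversely well-founded, and $S_w$ is any binary relation on $R[w] = \{x : w R x\}$.
The operator $\Box$ is interpreted by $R$, and
\[
	w \Vdash A \rhd B \iff \forall x \in R[w]\, \bigl(x \Vdash A \Rightarrow \exists y\, (x S_w y \ \&\ y \Vdash B)\bigr).
\]
These frames validate $\IL^-(\J{4}_+)$.
In any model, $[A]$ is the set of points satisfying $A$.
We say that a set $U$ \textit{meets} $A$ if $U \cap [A] \neq \emptyset$.
We often use that $R^k \subseteq R^l$ for $1 \leq l \leq k$.

\begin{defn}
Let $\alpha$ be a word of length $m$ over $\{\sR, \sS\}$.
An \textit{$\alpha$-path at $w$} is a sequence $x_0, \ldots, x_m$ in $R[w]$ such that $x_{k-1} R x_k$ if the $k$-th letter is $\sR$, and $x_{k-1} S_w x_k$ if it is $\sS$.
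A \textit{$\Pi$-frame} is a Veltman frame in which $x_0 S_w x_m$ holds for every $\alpha$-path at $w$ with $\alpha \in \Pi$.
The logic $L_\Pi$ consists of the formulas valid in all finite $\Pi$-frames.
\end{defn}

Every $\Pi$-frame is a $\cP$-frame, so $L_\Pi = L_{\cP}$.
The logic $\IL$ is $L_{\{\varepsilon, \sS\sS, \sR\}}$ by \cite{DeJVel90}, and its frames are $\Pi$-frames for every $\Pi$.
Hence $\IL^-(\J{4}_+) \subseteq L_\Pi \subseteq \IL$.

Suppose that $R$ and relations $T_w$ on $R[w]$ are given.
Put $x S_w y$ if, for some $\alpha \in \cP$, there is an $\alpha$-path from $x$ to $y$ in $R[w]$ whose $\sS$-steps are in $T_w$.
Then $T_w \subseteq S_w$, and we obtain a $\Pi$-frame because $\cP$ is closed under substitution for $\sS$.
We call it the $\Pi$-frame \textit{generated} by the relations $T_w$.

\subsection{The fixed point and the interpolation properties}

Let $v(A)$ be the set of variables of $A$.
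Let $v^+(A)$ and $v^-(A)$ be the sets of variables with positive and negative occurrences, where the left arguments of $\to$ and $\rhd$ reverse the sign.
A formula $A$ is \textit{modalized} in $p$ if $p$ occurs only under $\Box$ or $\rhd$.
We say that $p$ is \textit{left} in $A$ if $p \notin v(E)$ for every subformula $D \rhd E$ of $A$.
If both conditions hold, $A$ is \textit{left-modalized} in $p$.

\begin{defn}
Let $L$ be a logic.
\begin{enumerate}
	\item $L$ has \textit{FPP} (resp.~\textit{$\ell$FPP}) if every $A(p)$ that is modalized (resp.~left-modalized) in $p$ has a \textit{fixed point}, that is, a formula $F$ with $v(F) \subseteq v(A) \setminus \{p\}$ and $L \vdash F \leftrightarrow A(F)$.
	\item \textit{UFP} holds for $L$ if $L \vdash \boxdot(p \leftrightarrow A(p)) \land \boxdot(q \leftrightarrow A(q)) \to (p \leftrightarrow q)$ whenever $A(p)$ is modalized in $p$ and $q \notin v(A)$.
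	\item $L$ has \textit{CIP} if, whenever $L \vdash A \to B$, there is a formula $C$ with $v(C) \subseteq v(A) \cap v(B)$, $L \vdash A \to C$ and $L \vdash C \to B$.
	\item $L$ has \textit{ULIP} \cite{Kur20} if for every $A$ and all finite sets $P^+$, $P^-$ of variables, there is a formula $\theta$ such that $v^\pm(\theta) \subseteq v^\pm(A) \setminus P^\pm$, $L \vdash A \to \theta$, and $L \vdash \theta \to B$ for every $B$ with $L \vdash A \to B$ and $v^\pm(B) \cap P^\pm = \emptyset$.
\end{enumerate}
\end{defn}

ULIP implies CIP.
The properties FPP, $\ell$FPP and UFP are inherited by extensions.

\begin{fact}[\cite{IKO24}]\label{Fact:IKO}\leavevmode
\begin{enumerate}
	\item UFP holds for every logic containing $\IL^-(\J{4}_+)$. If such a logic has CIP, then it has FPP.
	\item A logic contained in $\CL$ or in $\IL^-(\J{1}, \J{5})$ has neither $\ell$FPP nor CIP.
	\item $\IL^-(\J{1}, \J{4}_+, \J{5})$ does not have FPP.
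	\item If $p$ is left in $C(p)$, then $\IL^-$ proves $\boxdot(A \leftrightarrow B) \to (C(A) \leftrightarrow C(B))$ and $\Box C(\top) \leftrightarrow \Box C(\Box C(\top))$. If $C(p)$ is left-modalized in $p$, then $\boxdot$ can be replaced by $\Box$.
\end{enumerate}
\end{fact}

\section{The fixed point property}\label{Sec:FPP}

For $C(p) \equiv A(p) \rhd B(p)$, define
\[
	G_1 :\equiv \Box \neg A(\top), \qquad G_{j+1} :\equiv C(G_j).
\]
We show that one of these formulas is a fixed point of $C(p)$.

\subsection{Fixed points in path logics}

\begin{thm}\label{Thm:FP}
Suppose that $\cP$ intersects the three sets in Theorem \ref{Thm:B}.1.
Then there is an $n \geq 1$ such that, for every $C(p) \equiv A(p) \rhd B(p)$, the formula $G_{n+1}$ is a fixed point of $C(p)$ in $L_\Pi$.
\end{thm}

Since blocks of $\sR$ can be lengthened in $\cP$, we can fix $n, k \geq 1$ such that $\cP$ contains $(\sS\sR^n)^k$, one of $\sR^n$ and $\sR^n\sS$, and one of $\sS\sR^n$ and $\sS\sR^n\sS$.
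We take $k = 1$ if $\sS\sR^n \in \cP$.
As in \cite{DeJVis91}, the main step is to replace witnesses by maximal ones.

\begin{lem}\label{Lem:H}
Let $E :\equiv \Box^n \neg A \lor \Box^n \neg B$.
Then $L_\Pi \vdash A \rhd B \leftrightarrow (A \land E) \rhd (B \land E)$.
\end{lem}
\begin{proof}
We work in a finite $\Pi$-frame.
A point refuting $E$ has an $R^n$-successor satisfying $A \land \Box \neg A$ and one satisfying $B \land \Box \neg B$.
Both of these satisfy $E$.

$(\to)$: Let $w \Vdash A \rhd B$, $w R x$ and $x \Vdash A$.
Choose $y_1 \Vdash B$ with $x S_w y_1$.
As long as $j < k$ and $y_j \nVdash E$, choose $x_j \Vdash A$ and $y_{j+1} \Vdash B$ with $y_j R^n x_j S_w y_{j+1}$.
If $k > 1$, then $\sS\sR^n\sS \in \cP$.
So $x S_w y_j$ holds for every $y_j$ chosen, and we are done if one of them satisfies $E$.
Otherwise, choose $y \Vdash B \land E$ with $y_k R^n y$.
There is an $(\sS\sR^n)^k$-path from $x$ to $y$, so $x S_w y$.

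$(\leftarrow)$: Let $w \Vdash (A \land E) \rhd (B \land E)$, $w R x$ and $x \Vdash A \land \neg E$.
If $\sR^n \in \cP$, take $y \Vdash B$ with $x R^n y$.
If $\sR^n\sS \in \cP$, take $x' \Vdash A \land E$ and $y \Vdash B$ with $x R^n x' S_w y$.
In both cases $x S_w y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:FP}]
Fix a model on a finite $\Pi$-frame.
The truth of a formula at $w$ depends only on the valuation on $\{w\} \cup R[w]$, and that of $C(p)$ depends only on the valuation on $R[w]$.
By recursion along $R$, there is a unique interpretation $F$ of $p$ that makes $p \leftrightarrow C(p)$ true everywhere.
It suffices to prove $[G_{n+1}] = F$.
Write $A^*$ and $B^*$ for $A$ and $B$ under this interpretation, and let $U_j := [\Box^j \neg A^* \lor \Box^j \neg B^*]$ for $j \geq 1$.
Each $U_j$ is upward closed, and $w \in U_{j+1}$ implies $R[w] \subseteq U_j$.

First, $[G_1] = [\Box \neg A^*]$.
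Indeed, if $w \Vdash \Box \neg A^*$, then $R[w] \subseteq F$, so $A(\top)$ and $A^*$ agree on $R[w]$.
Otherwise some $x \in R[w]$ satisfies $A^* \land \Box \neg A^*$.
Then $\{x\} \cup R[x] \subseteq F$, and hence $x \Vdash A(\top)$.

On $U_1$, the formulas $A^* \rhd B^*$ and $\Box \neg A^*$ are equivalent.
So $[G_1]$ agrees with $F$ on $U_1$, and by induction $[G_j]$ agrees with $F$ on $U_j$.
Therefore $A' :\equiv A(G_n)$ and $B' :\equiv B(G_n)$ agree with $A^*$ and $B^*$ on $U_n$.

Let $U' := [\Box^n \neg A' \lor \Box^n \neg B']$.
If $R[x] \subseteq U_n$, then $x \in U_n$ if and only if $x \in U'$.
Both sets are upward closed.
It follows that $U_n \subseteq U'$, and that $U' \setminus U_n$ has no $R$-maximal element.
Thus $U' = U_n$.
Lemma \ref{Lem:H} now gives $[A' \rhd B'] = [A^* \rhd B^*] = F$.
\end{proof}

\subsection{Fixed points in $\IL^-(\J{4}, \J{5}^n)$}

The logic $\IL^-(\J{4}, \J{5}^n)$ has $\ell$FPP by \cite{IKO24} for $n = 1$, and by \cite{Oka} in general.
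We need the shape of the fixed points, so we repeat the argument of \cite{IKO24} for arbitrary $n$.

\begin{prop}\label{Prop:lFP}
If $C(p) \equiv A(p) \rhd B$ is left-modalized in $p$, then $G_{n+1}$ is a fixed point of $C(p)$ in $\IL^-(\J{4}, \J{5}^n)$.
\end{prop}
\begin{proof}
By $\J{4}$, the formula $\Box \neg B$ implies $G_2 \leftrightarrow \Box \neg A(G_1)$.
By Fact \ref{Fact:IKO}.4, it therefore implies $G_1 \leftrightarrow G_2$.
Using that fact repeatedly, we obtain $\Box^j \neg B \to (G_j \leftrightarrow G_{j+1})$ for every $j \geq 1$, and then $\Box^n \neg B \to (A(G_n) \leftrightarrow A(G_{n+1}))$.
So $A(G_n) \lor \Diamond^n B$ and $A(G_{n+1}) \lor \Diamond^n B$ are equivalent.
By $\J{3}$, $\J{5}^n$ and $\R{2}$, every formula $D \rhd B$ is equivalent to $(D \lor \Diamond^n B) \rhd B$.
Hence $G_{n+1} \leftrightarrow G_{n+2}$ is provable.
\end{proof}

\subsection{Systems of equations}

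The following is the usual elimination of unknowns, with attention to signs as in \cite{SS26}.

\begin{lem}\label{Lem:Sys}
Let $L = L_\Pi$ be as in Theorem \ref{Thm:FP}, and let $C_1, \ldots, C_m$ be modalized in $p_1, \ldots, p_m$.
Then there are formulas $F_1, \ldots, F_m$ in the remaining variables such that $L \vdash F_i \leftrightarrow C_i(F_1, \ldots, F_m)$ for all $i$.
If no $p_j$ occurs negatively in any $C_i$, we can also require $v^\pm(F_i) \subseteq \bigcup_j v^\pm(C_j)$.
The same holds for every logic containing $\IL^-(\J{4}, \J{5}^n)$, provided that the $C_i$ are left-modalized in the $p_j$.
\end{lem}
\begin{proof}
We eliminate $\Box$ by $\J{6}$.
Suppose first that every $C_i$ has the form $A \rhd B$ or $\neg(A \rhd B)$.
A single equation of the first form is solved by $G_{n+1}$.
The equation $p \leftrightarrow \neg(A(p) \rhd B(p))$ is solved by the negation of the fixed point of $A(\neg p) \rhd B(\neg p)$.
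If $p$ is not negative on the right side of the equation, the definition of $G_{n+1}$ shows that each variable occurs in the solution only with signs that it has on the right side.
For several equations, we solve the last one for $p_m$ and substitute the result into the others, which keeps their form.
We then use induction on $m$ and substitute back.

In general, write each $C_i$ as a combination by $\land$ and $\lor$ of formulas without unknowns and of formulas $D_k$ of the two forms above.
Let $C_i'$ be obtained by replacing each $D_k$ by a new variable $q_k$.
Solve the system $q_k \leftrightarrow D_k(C_1', \ldots, C_m')$ and substitute its solution into the $C_i'$.
If the unknowns are left, or have no negative occurrences, this remains so at every step.
\end{proof}

Taking $m = 1$, we obtain the ``if'' part of Theorem \ref{Thm:B}.1 and $\ell$FPP for $\IL^-(\J{4}, \J{5}^n)$.

\section{The Craig interpolation property}\label{Sec:CIP}

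This section is devoted to the following theorem.

\begin{thm}\label{Thm:ULIP}\leavevmode
\begin{enumerate}
	\item Let $\Pi$ be basic. Then $L_\Pi$ has ULIP, and it is axiomatized over $\IL^-(\J{4}_+)$ by the schemata that Table \ref{Tab2} assigns to the words of $\Pi$.
	\item For every $n \geq 1$, the logics $\IL^-(\J{4}, \J{5}^n)$ and $\IL^-(\J{1}, \J{4}, \J{5}^n)$ have ULIP.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\small
\begin{tabular}{|l||c|c|c|c|c|}
\hline
Word & $\varepsilon$ & $\sS\sS$ & $\sR^n$ & $\sR^a\sS$ & $\sS\sR^b$ \\
\hline
Schema & $\J{1}$ & $\J{2}_+$ & $\J{5}^n$ & $\J{l}^a$ & $\J{r}^b$ \\
\hline
Condition & $X \subseteq Z$ & $Z \subseteq X$ & $R^n[X] \subseteq Z$ & $R^a[X] \subseteq X$ & $R^b[Z] \subseteq Z$ \\
\hline
\end{tabular}
\caption{Words, schemata and conditions on cones}\label{Tab2}
\end{table}

We prove the two parts together.
In the \textit{inner case}, $\Pi$ is basic and $L$ is $\IL^-(\J{4}_+)$ with the corresponding schemata.
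In the \textit{outer case}, $\Pi$ is $\{\sR^n\}$ or $\{\varepsilon, \sR^n\}$, and $L$ is $\IL^-(\J{4})$ with the corresponding schemata.
In this section, $\vdash$ means provability in $L$.

Obtaining uniform interpolants as solutions of modal equations is an idea from \cite{ALM21}, which was applied to $\IL$ in \cite{HSS25} by means of cyclic proofs.
Our proof is semantical.
It adapts the cover formulas and amalgamation arguments used for the $\mu$-calculus \cite{DH00} and for $\GL$ \cite{Vis96}.

\subsection{Cone models}

\begin{defn}
Let $R$ be a transitive relation on $W$ and let $w \in W$.
A \textit{cone at $w$} is a pair $(X, Z)$, with $X \subseteq R[w]$ and $Z \subseteq W$, that satisfies the conditions of Table \ref{Tab2} for the words of $\Pi$.
In the inner case we also require $Z \subseteq R[w]$.

A \textit{cone model} assigns to each $w$ a set $N(w)$ of cones at $w$ that contains the \textit{trivial cone} $(R[w], R[w])$.
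The operator $\Box$ is interpreted by $R$, and $w \Vdash A \rhd B$ means that for every $(X, Z) \in N(w)$, if $X$ meets $A$, then $Z$ meets $B$.
A \textit{finite model} is a finite cone model in which $R$ is irreflexive.

A cone $(X, Z)$ at $w$ is \textit{sound} if $Z$ meets $B$ whenever $w \Vdash A \rhd B$ and $X$ meets $A$.
\end{defn}

\begin{lem}\label{Lem:Sound}
Every theorem of $L$ is true in all finite models.
In the inner case, $L \subseteq L_\Pi$, and every formula of $L_\Pi$ is true in all finite models.
\end{lem}
\begin{proof}
In the outer case this is a direct check, in which the trivial cone gives $\J{4}$ and $\J{6}$.
In the inner case the schemata of $L$ are clearly valid in $\Pi$-frames.
It remains to turn a finite model into a model on a finite $\Pi$-frame.
We do this by unravelling, as in \cite{DeJVel90}.

The new points are the sequences $\sigma = (w_0, c_0, \ldots, w_{k-1}, c_{k-1}, w_k)$ with $w_i R w_{i+1}$ and $c_i \in N(w_i)$.
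Let $e(\sigma) := w_k$, and give $\sigma$ the valuation of $e(\sigma)$.
The new relation $R$ is proper extension.
If $\tau$ properly extends $\sigma$, let $c(\tau)$ be the cone that follows $\sigma$ in $\tau$.
For proper extensions $\tau$ and $\tau'$ of $\sigma$ with $c(\tau) = (X, Z)$, put
\[
	\tau S_\sigma \tau' :\iff e(\tau) \notin X, \ \text{or}\ c(\tau') = c(\tau) \text{ and } e(\tau') \in Z.
\]
Consider an $\alpha$-path at $\sigma$ from $\tau$ to $\tau'$ with $\alpha \in \Pi$.
If $e(\tau) \notin X$, then $\tau S_\sigma \tau'$.
Otherwise the condition for $\alpha$ in Table \ref{Tab2} shows that the cone stays the same along the path and that $e(\tau') \in Z$.
So we have a $\Pi$-frame.
By induction on formulas, $\sigma$ and $e(\sigma)$ satisfy the same formulas.
In the step for $\rhd$, the trivial cone supplies the witness when $e(\tau) \notin X$.
\end{proof}

Each condition in Table \ref{Tab2} has the form $R^k[U] \subseteq V$, where $U, V \in \{X, Z\}$ and $R^0$ is the identity.
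Call such an inclusion \textit{derived} if it is a composition, possibly empty, of conditions for words of $\Pi$.
The least cone containing a pair $(X_0, Z_0)$ is obtained by applying all derived inclusions to $X_0$ and $Z_0$.
We call it the cone \textit{generated} by the pair.
For each choice of $U$ and $V$, only the exponent $0$ and the least positive exponent matter.
Fix $\kappa \geq 1$ bounding these exponents.

A set $\Phi$ of formulas is \textit{adequate} if it is closed under subformulas and contains $\Diamond^k C$ and $\Diamond^k D$ whenever $C \rhd D \in \Phi$ and $k \leq \kappa$.
Every formula belongs to a finite adequate set.
The \textit{$\Phi$-type} of a point is the set of formulas of $\Phi$ true there.
For sets $U$ and $V$ of points of possibly different models, $U \preceq_\Phi V$ means that every $\Phi$-type occurring in $U$ occurs in $V$.
We write $U \approx_\Phi V$ if this holds in both directions.

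Let $G$ be a set of points of a finite model.
Let $\mathcal{P}$ be a family of pairs $(X_0, Z_0)$ of sets of points of that model, with $X_0 \subseteq G$, and with $Z_0 \subseteq G$ in the inner case.
We obtain a new finite model by adding a point $r$ with $R[r] = G \cup R[G]$, where $N(r)$ consists of the trivial cone and the cones generated by the members of $\mathcal{P}$.
Truth at the old points does not change.

\begin{lem}[The Root Lemma]\label{Lem:Root}
Let $\Phi$ be adequate.
Let $\Psi = \Phi$ in the inner case, and let $\{D : C \rhd D \in \Phi\} \subseteq \Psi \subseteq \Phi$ in the outer case.
Let $v$ be a point of any cone model that agrees with $r$ on the variables in $\Phi$.
Suppose that:
\begin{enumerate}
	\item[(a)] $G \approx_\Phi R[v]$;
	\item[(b)] for each $(X_0, Z_0) \in \mathcal{P}$, there is a sound cone $(X, Z)$ at $v$ with $X_0 \preceq_\Phi X$ and $Z_0 \approx_\Psi Z$;
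	\item[(c)] for each $C \rhd D \in \Phi$ false at $v$, there is $(X_0, Z_0) \in \mathcal{P}$ such that $X_0$ meets $C$ and $Z_0$ does not meet $D$.
\end{enumerate}
Then $r$ and $v$ have the same $\Phi$-type.
\end{lem}
\begin{proof}
A formula $\Box C \in \Phi$ holds at $r$ if and only if $C$ and $\Box C$ hold throughout $G$.
By (a) and transitivity, this is equivalent to $v \Vdash \Box C$.

Let $C \rhd D \in \Phi$.
Let $(X^*, Z^*)$ be generated by $(X_0, Z_0) \in \mathcal{P}$, and let $(X, Z)$ be as in (b).
Suppose that $X^*$ meets $C$.
Then for some $k \leq \kappa$, either $X_0$ meets $\Diamond^k C$ and $R^k[X] \subseteq X$ is derived, or $Z_0$ meets $\Diamond^k C$ and $R^k[Z] \subseteq X$ is derived.
The second alternative occurs only in the inner case.
By (b), $X$ meets $C$.
In the same way, if $Z^*$ meets $D$, then so does $Z$.
Here, in the outer case, points of $Z_0$ contribute only with $k = 0$, so $D \in \Psi$ suffices.
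Therefore the statements that $Z^*$, $Z$ and $Z_0$ meet $D$ are equivalent.

If $v \Vdash C \rhd D$, then by the soundness of $(X, Z)$, no generated cone refutes $C \rhd D$ at $r$.
Nor does the trivial cone, because $v \Vdash \Diamond C \to \Diamond D$ and $r$ agrees with $v$ on $\Diamond C$ and $\Diamond D$.
If $v \nVdash C \rhd D$, the cone generated by the pair in (c) refutes $C \rhd D$ at $r$.
\end{proof}

For a finite adequate set $\Phi$, we define $\Phi'$ as follows.
In the inner case, $\Phi' := \Phi$.
In the outer case, let the \textit{right depth} of a formula be the maximal number of nested right arguments of $\rhd$ in it.
We obtain $\Phi'$ by removing from $\Phi$ the formulas of maximal right depth.
Then $\Phi'$ is adequate and can serve as $\Psi$ in the Root Lemma.
In the outer case we argue by induction on $|\Phi|$, so we may assume for $\Phi'$ what we are proving for $\Phi \neq \emptyset$.

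\begin{prop}\label{Prop:Comp}
A formula is a theorem of $L$ if and only if it is true in all finite models.
In the inner case, $L = L_\Pi$.
\end{prop}
\begin{proof}
By Lemma \ref{Lem:Sound}, it suffices to satisfy every consistent formula in a finite model.
Consider the maximal consistent sets with the canonical transitive relation $R$.
For such a set $v$ and a formula $B$, let
\[
	X_B := \{x \in R[v] : C \notin x \text{ whenever } C \rhd B \in v\}.
\]
In the outer case, let $Z_B$ consist of all maximal consistent sets not containing $B$.
In the inner case, put $B^* :\equiv B \lor \Diamond^b B$.
Let $Z_B$ be $\{z \in R[v] : B^* \notin z\}$, intersected with $X_B$ if $\sS\sS \in \Pi$.

\begin{cl}\leavevmode
\begin{enumerate}
	\item $(X_B, Z_B)$ is a cone at $v$.
	\item Some member of $X_B$ contains $A$ if and only if $A \rhd B \notin v$.
	\item If $C \rhd D \in v$ and no member of $Z_B$ contains $D$, then $C \rhd B \in v$.
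\end{enumerate}
\end{cl}
\begin{proof}
1. In the outer case, use $\Diamond^n B \rhd B$ and, if $\varepsilon \in \Pi$, also $B \rhd B$.
In the inner case, we check the conditions for the words that belong to $\Pi$.
The condition for $\sS\sS$ holds by definition, and that for $\sR^a\sS$ follows from $\J{l}^a$.
For $\varepsilon$, we have $\vdash B^* \rhd B$ by $\J{1}$ and $\J{r}^b$.
For $\sR^n$, we have $\vdash \Diamond^n B^* \rhd B$, since $\Diamond^n B^*$ implies $\Diamond^n B$.
If also $\sS\sS \in \Pi$, then $\J{2}$ and $\J{5}^n$ give $\J{l}^n$, so $R^n[X_B] \subseteq X_B$.
For $\sS\sR^b$, we have $\vdash \Diamond^b B^* \to B^*$.
If also $\sS\sS \in \Pi$, then $R^b[X_B] \subseteq R^a[X_B] \subseteq X_B$, because $\Pi$ is basic.

2. The formulas $C$ with $C \rhd B \in v$ include $\bot$ and are closed under disjunction.
So no member of $X_B$ contains $A$ if and only if $\Box(A \to C) \in v$ for one of them.
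By Fact \ref{Fact:KO}, this is equivalent to $A \rhd B \in v$.

3. In the outer case, $\vdash D \to B$ and we use $\R{1}$.
In the inner case, $\Box(D \to E \lor B^*) \in v$ for some $E$ with $E \rhd B \in v$, where $E \equiv \bot$ if $\sS\sS \notin \Pi$.
By $\J{4}_+$, we have $C \rhd (E \lor B^*) \in v$.
Then $C \rhd B^* \in v$, by $\R{1}$ and, if $\sS\sS \in \Pi$, by $\J{2}_+$.
Now apply $\J{r}^b$.
\end{proof}

Let $N(v)$ consist of the trivial cone and all the cones $(X_B, Z_B)$.
By the claim and $\J{4}$, in this cone model each point satisfies exactly the formulas that it contains.

Let $\Phi$ be finite and adequate.
We show that every $\Phi$-type in this model occurs in a finite model.
Suppose not, and let $\chi$ be a Boolean combination of formulas of $\Phi$ saying that the $\Phi$-type occurs in no finite model.
Since $\chi$ is consistent, so is $\chi \land \Box \neg \chi$ by L\"ob's axiom.
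Let $v$ contain this formula.
Then every $\Phi$-type in $R[v]$ occurs in a finite model.
In the outer case, so does every $\Phi'$-type of a maximal consistent set, by the induction hypothesis.

Choose points representing these types in a disjoint union of finite models.
Let $G$ consist of the representatives of the $\Phi$-types in $R[v]$.
For each $C \rhd D \in \Phi \setminus v$, put into $\mathcal{P}$ the pair formed by the representatives of the $\Phi$-types in $X_D$ and of the $\Phi'$-types in $Z_D$.
The Root Lemma yields a point of a finite model with the $\Phi$-type of $v$, a contradiction.
\end{proof}

\subsection{Preparations for the proof of Theorem \ref{Thm:ULIP}}

Let $w$ be a point and $U$ a set of points of a finite model.
Define
\[
	X_w(U) := \bigcup \{X : (X, Z) \in N(w) \text{ for some } Z \subseteq U\}.
\]
In the outer case, let $Z_w(U) := U$.
In the inner case, let $Z_w(U)$ be $\{z \in R[w] \cap U : R^b[z] \subseteq U\}$, intersected with $X_w(U)$ if $\sS\sS \in \Pi$.
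Both sets are monotone in $U$.
In the inner case they depend only on $U \cap R[w]$.

\begin{lem}\label{Lem:Max}
The pair $(X_w(U), Z_w(U))$ is a sound cone at $w$.
It does not change if $U$ is replaced by a set $U'$ with $Z_w(U) \subseteq U' \subseteq U$.
\end{lem}
\begin{proof}
If $(X, Z) \in N(w)$ and $Z \subseteq U$, then $Z \subseteq Z_w(U)$.
This gives soundness, the equality $X_w(U') = X_w(U)$, and the conditions for $\varepsilon$, $\sR^n$ and $\sR^a\sS$.
The condition for $\sS\sS$ holds by definition.
The condition for $\sS\sR^b$ follows from $R^{2b} \subseteq R^b$ and, if $\sS\sS \in \Pi$, from $R^b[X_w(U)] \subseteq R^a[X_w(U)] \subseteq X_w(U)$.
In the inner case, this condition gives $R^b[z] \subseteq U'$ for $z \in Z_w(U)$, so $Z_w(U') = Z_w(U)$.
In the outer case $U' = U$.
\end{proof}

These cones can be described by formulas.
Put $\seq{A, B}_X :\equiv \neg(A \rhd \neg B)$.
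In the inner case, also put
\[
	\seq{A, B}_Z :\equiv \begin{cases} \neg((A \land B \land \Box^b B) \rhd \neg B) & \text{if } \sS\sS \in \Pi, \\ \Diamond(A \land B \land \Box^b B) & \text{otherwise.} \end{cases}
\]
Then $w \Vdash \seq{A, B}_X$ if and only if $X_w([B])$ meets $A$, and $w \Vdash \seq{A, B}_Z$ if and only if $Z_w([B])$ meets $A$.
Both formulas are positive in $A$ and $B$.

Fix a finite set $\Lambda$ of literals.
A \textit{$\Lambda$-formula} is a formula $\theta$ such that $p \in \Lambda$ for all $p \in v^+(\theta)$, and $\neg p \in \Lambda$ for all $p \in v^-(\theta)$.
A \textit{linked pair} consists of two finite models with the same $W$, $R$ and $N$, such that at every point, each literal of $\Lambda$ that is true in the first model is true in the second.

\begin{lem}[The Amalgamation Lemma]\label{Lem:Am}
Let $\Phi$ be finite and adequate, and let $Q$ be the set of $\Phi$-types occurring in finite models.
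There are $\Lambda$-formulas $\theta_s$ $(s \in Q)$ with the following properties.
\begin{enumerate}
	\item[(i)] Every point of a finite model with $\Phi$-type $s$ satisfies $\theta_s$.
	\item[(ii)] If a point $u$ of a finite model satisfies $\theta_s$, then there is a point $g(u, s)$ of a linked pair that has $\Phi$-type $s$ in the first model, and satisfies the same formulas as $u$ in the second.
\end{enumerate}
\end{lem}
\begin{proof}
If $\Phi = \emptyset$, take $\theta_s \equiv \top$ and two copies of the model of $u$.
Let $\Phi \neq \emptyset$.
Write $\tp$ for $\Phi$-types and $\tp'$ for $\Phi'$-types.
In the outer case, let $Q'$, $\theta'_t$ and $g'$ be given for $\Phi'$ by the induction hypothesis.
In the inner case, these symbols are just other names for $Q$, $\theta_t$ and $g$.
By adding disjoint components, we may assume that every type in $Q'$ occurs in each model from which we take a point $u$ or $v$ below.
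For a set $Y$ of types, $\theta_Y$ means $\bigvee_{t \in Y} \theta_t$, and similarly for $\theta'_Y$.

Let $v$ be a point of a finite model.
For $Y \subseteq Q'$, let $\hat{Y}$ be the set of points whose $\Phi'$-type is in $Y$, and put
\[
	T_v := \tp[R[v]], \qquad x_v(Y) := \tp[X_v(\hat{Y})], \qquad z_v(Y) := \tp'[Z_v(\hat{Y})].
\]
In the outer case, $z_v(Y) = Y$.
Regard the $\theta_t$ as unknowns for the moment.
Let $\nabla_v$ be the conjunction of the following formulas, where $Y$ ranges over all subsets of $Q'$.
The formulas (3) are included only in the inner case.
\begin{align}
	& \Diamond \theta_t \ \ (t \in T_v), && \Box \theta_{T_v}; \label{N1} \\
	& \seq{\theta_t, \theta'_Y}_X \ \ (t \in x_v(Y)), && \neg \seq{\neg \theta_{x_v(Y)}, \neg \theta'_{Q' \setminus Y}}_X; \label{N2} \\
	& \seq{\theta_t, \theta_Y}_Z \ \ (t \in z_v(Y)), && \neg \seq{\neg \theta_{z_v(Y)}, \neg \theta_{Q \setminus Y}}_Z. \label{N3}
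\end{align}
Only finitely many formulas $\nabla_v$ arise.
Let $\lambda_s$ be the conjunction of the literals of $\Lambda$ whose variables are in $\Phi$ and which are true according to $s$.
Consider the system
\[
	\theta_s \leftrightarrow \lambda_s \land \bigvee \{\nabla_v : \tp(v) = s\} \qquad (s \in Q).
\]
Its right sides are modalized and positive in the unknowns, and they are left-modalized in the outer case.
A basic set satisfies the hypothesis of Theorem \ref{Thm:FP}.
So by Proposition \ref{Prop:Comp} and Lemma \ref{Lem:Sys}, the system has a solution in $L$ consisting of $\Lambda$-formulas.
We fix this solution.

\medskip
\noindent (i): We prove $v \Vdash \nabla_v$ by induction along $R$.
By the induction hypotheses, each $x \in R[v]$ satisfies $\theta_{\tp(x)}$, and
\[
	[\neg \theta'_{Q' \setminus Y}] \subseteq \hat{Y} \subseteq [\theta'_Y].
\]
These inclusions hold on $R[v]$ in the inner case, and everywhere in the outer case.
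The formulas (\ref{N1}) are then true at $v$.
The formulas (\ref{N2}) and (\ref{N3}) follow by the monotonicity of $X_v$ and $Z_v$.

\medskip
\noindent (ii): We argue by induction on $u$ along $R$.
Let $u \Vdash \theta_s$, and choose $v$ of type $s$ with $u \Vdash \lambda_s \land \nabla_v$.
Form the disjoint union of the linked pairs of the points in
\[
	G := \{g(x, t) : x \in R[u],\ t \in T_v,\ x \Vdash \theta_t\}.
\]
In the outer case, also add the linked pairs of all points $g'(z, t)$, where $z$ is in the model of $u$ and $z \Vdash \theta'_t$.

Let $Y \subseteq Q'$, and let $U$ be a set of points of the model of $u$.
Call $(Y, U)$ a \textit{match} if every $z \in Z_u(U)$ satisfies $\theta'_t$ for some $t \in z_v(Y)$, and $Z_u(U)$ meets $\theta'_t$ for every $t \in z_v(Y)$.
Let $\mathcal{P}$ contain, for each match, the pair
\begin{align*}
	X_0 & := \{g(x, t) : x \in X_u(U),\ t \in x_v(Y),\ x \Vdash \theta_t\}, \\
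	Z_0 & := \{g'(z, t) : z \in Z_u(U),\ t \in z_v(Y),\ z \Vdash \theta'_t\}.
\end{align*}
Add a root $r$ to both models using $G$ and $\mathcal{P}$.
In the second model, give $r$ the valuation of $u$.
In the first, give it the values of $v$ on the variables in $\Phi$, and those of $u$ on the other variables.
The new pair is linked because $u \Vdash \lambda_s$.

We apply the Root Lemma twice: to the first model with $v$, $\Phi$ and $\Phi'$, and to the second model with $u$ and the set of all formulas.
In both applications, (a) follows from (\ref{N1}).
Condition (b) follows from the definition of a match and Lemma \ref{Lem:Max}, with the cones $(X_v(\hat{Y}), Z_v(\hat{Y}))$ and $(X_u(U), Z_u(U))$ respectively.
It remains to check (c).

Suppose that $C \rhd D \in \Phi$ is false at $v$.
Let $Y_0 := \{t \in Q' : D \notin t\}$ and $Y := z_v(Y_0) \subseteq Y_0$.
By Lemma \ref{Lem:Max}, $z_v(Y) = Y$ and $x_v(Y) = x_v(Y_0)$.
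So some $t_0 \in x_v(Y)$ contains $C$.
Let $U := [\theta'_Y]$.
Then $Z_u(U)$ meets $\theta'_t$ for every $t \in Y$.
In the inner case this is (\ref{N3}), and in the outer case it follows from (i) for $\Phi'$, since $t$ occurs in the model.
As $Z_u(U) \subseteq U$, the pair $(Y, U)$ is a match.
By (\ref{N2}), $X_u(U)$ meets $\theta_{t_0}$.
Hence, in the first model, $X_0$ meets $C$ and $Z_0$ does not meet $D$.

Suppose that a formula $C \rhd D$ is false at $u$.
Let $U := Z_u([\neg D])$.
By Lemma \ref{Lem:Max}, $Z_u(U) = U$ and $X_u(U)$ meets $C$.
Let $Y$ be the set of all $t \in Q'$ such that $U$ meets $\theta'_t$.
Then $U \subseteq [\neg \theta'_{Q' \setminus Y}]$, so (\ref{N2}) gives $X_u(U) \subseteq [\theta_{x_v(Y)}]$.
Moreover $U \subseteq [\theta'_{z_v(Y)}]$, by (\ref{N3}) in the inner case and by (i) for $\Phi'$ in the outer case.
Since $z_v(Y) \subseteq Y$, the pair $(Y, U)$ is a match.
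In the second model, $X_0$ meets $C$ and $Z_0$ does not meet $D$.

Thus we can take $g(u, s) := r$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:ULIP}}

\begin{proof}[Proof of Theorem \ref{Thm:ULIP}]
The axiomatization was obtained in Proposition \ref{Prop:Comp}.
Given $A$, $P^+$ and $P^-$, let
\[
	\Lambda := \{p : p \in v^+(A) \setminus P^+\} \cup \{\neg p : p \in v^-(A) \setminus P^-\}.
\]
Choose a finite adequate set $\Phi$ containing $A$, and let $\theta :\equiv \bigvee \{\theta_s : A \in s \in Q\}$.
Then $v^\pm(\theta) \subseteq v^\pm(A) \setminus P^\pm$.
By Lemma \ref{Lem:Am}(i) and completeness, $\vdash A \to \theta$.

Suppose that $v^\pm(B) \cap P^\pm = \emptyset$ and $\nvdash \theta \to B$.
By completeness and Lemma \ref{Lem:Am}(ii), there is a linked pair with satisfaction relations $\Vdash_1$ and $\Vdash_2$, and a point $r$ with $r \Vdash_1 A$ and $r \nVdash_2 B$.
Define a third valuation by
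\[
	x \Vdash p :\iff (p \in v^+(A) \text{ and } x \Vdash_1 p) \ \text{ or } \ (p \in v^-(B) \text{ and } x \Vdash_2 p).
\]
If $p \in v^+(A)$, then $x \Vdash_1 p$ implies $x \Vdash p$.
If $p \in v^-(A)$, then $x \Vdash p$ implies $x \Vdash_1 p$, because $p \in v^-(B)$ would give $\neg p \in \Lambda$.
By monotonicity, $r \Vdash A$.
Likewise, if $p \in v^-(B)$, then $x \Vdash_2 p$ implies $x \Vdash p$.
If $p \in v^+(B)$, then $x \Vdash p$ implies $x \Vdash_2 p$, because $p \in v^+(A)$ would give $p \in \Lambda$.
Hence $r \nVdash B$, and so $\nvdash A \to B$.
\end{proof}

\begin{cor}\label{Cor:J2+}
For every $n \geq 1$, the logics $\IL^-(\J{2}_+, \J{5}^n)$ and $\IL^-(\J{1}, \J{2}_+, \J{5}^n)$ have FPP and ULIP.
\end{cor}
\begin{proof}
They prove $\J{4}_+$, $\J{l}^n$ and $\J{r}^n$.
So they are the path logics of the basic set $\{\sS\sS, \sR^n, \sR^n\sS, \sS\sR^n\}$ and of its union with $\{\varepsilon\}$.
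\end{proof}

\section{Failure of UFP, FPP and CIP}\label{Sec:CE}

\subsection{Counter models of FPP for path logics}

We use the theorem of Ajtai \cite{Ajt83} and Furst, Saxe and Sipser \cite{FSS84} that parity cannot be computed by circuits of constant depth and polynomial size with unbounded fan-in.

\begin{lem}\label{Lem:Par}
Let $N(p)$ be modalized in $p$.
Suppose that for every $m$ there is a $\Pi$-frame with $O(m)$ points, with a chain $w_m R \cdots R w_0$ and a valuation of the variables of $N$ other than $p$, such that for every valuation of $p$,
\[
	w_i \Vdash N(p) \iff w_{i-1} \Vdash p \qquad (1 \leq i \leq m).
\]
Then $L_\Pi$ does not have FPP.
\end{lem}
\begin{proof}
Let $q$ be a new variable, and suppose that $F$ is a fixed point of the formula $q \leftrightarrow N(p)$.
Let $q$ be false outside $\{w_1, \ldots, w_m\}$, and regard its values at these points as $m$ input bits.
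The value of $F$ at $w_0$ does not depend on the input.
So its value at $w_m$ is the parity of the input or the negation of the parity.
On the other hand, the truth clauses give a circuit for this value with depth $O(|F|)$ and size polynomial in $m$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:B}.1]
The ``if'' part was proved in Section \ref{Sec:FPP}.
Suppose that $\cP$ misses one of the three sets.
We start with points $w_0, \ldots, w_m$, where $w_i R w_j$ if and only if $i > j$, and let the variable $c$ be true exactly at these points.
We add some points without successors and specify relations $T_{w_i}$ for $i \geq 1$.
All other relations $T_w$ are empty.
We then apply Lemma \ref{Lem:Par} to the generated $\Pi$-frame.

\begin{itemize}
	\item (Case 1): $\cP$ misses $\sR^+ \cup \sR^+\sS$.
Add a common successor $e$ of all $w_i$, and let $d$ be true only at $e$.
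Put $T_{w_i} := \{(w_j, e) : j < i - 1\}$.
Every path from $w_{i-1}$ to $e$ has its label in $\sR^+ \cup \sR^+\sS$.
So, for $j < i$, we have $w_j S_{w_i} e$ if and only if $j \neq i - 1$.
Take $N(p) \equiv \neg((c \land p) \rhd d)$.

	\item (Case 2): $\cP$ misses $(\sS\sR^+)^+$.
Add a common successor $x$ of all $w_i$, and let $d$ be true only at $x$.
Put $T_{w_i} := \{(x, w_{i-1})\}$.
Every path from $x$ to a point $w_j$ with $j < i - 1$ has its label in $(\sS\sR^+)^+$.
So $x S_{w_i} w_j$ if and only if $j = i - 1$.
Take $N(p) \equiv d \rhd (c \land p)$.

	\item (Case 3): $\cP$ misses $\sS\sR^+ \cup \sS\sR^+\sS$.
Add a common successor $e$ of all $w_i$, and points $x_1, \ldots, x_m$ with $w_i R x_j$ if and only if $j \leq i$.
Let $d$ be true exactly at the $x_j$, and let $f$ be true only at $e$.
Put $T_{w_i} := \{(x_i, w_{i-1})\} \cup \{(x_j, e) : j < i\}$.
Every path from $x_i$ to $e$, or to a point $w_j$ with $j < i - 1$, has its label in $\sS\sR^+ \cup \sS\sR^+\sS$.
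So none of these points is an $S_{w_i}$-successor of $x_i$.
Take $N(p) \equiv d \rhd (f \lor (c \land p))$. \qedhere
\end{itemize}
\end{proof}

\subsection{Counter models of CIP for path logics}

Let $\alpha$ be a word of length $m$.
For $1 \leq k \leq m$, let $H_k$ be $\Box(p_{k-1} \to \Diamond p_k)$ if the $k$-th letter is $\sR$, and $p_{k-1} \rhd p_k$ if it is $\sS$.
The formula
\[
	\chi_\alpha :\equiv H_1 \land \cdots \land H_m \to p_0 \rhd p_m
\]
belongs to $L_\Pi$ if $\alpha \in \cP$.

Consider a root $w$ with successors $x_0, \ldots, x_m$, where $p_k$ is true only at $x_k$.
Let $R$ on these successors be the transitive closure of the pairs $(x_{k-1}, x_k)$ at the letters $\sR$.
Call the pairs $(x_{k-1}, x_k)$ at the letters $\sS$ the \textit{edges} of $\alpha$.
A path from $x_0$ to $x_m$ along $R$ and the edges is labelled by $\alpha$ with some blocks of $\sR$ shortened.
If this label is in $\cP$, then so is $\alpha$.
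Taking the edges as $T_w$, we see that $\chi_\alpha \in L_\Pi$ only if $\alpha \in \cP$.
In particular, $L_\Pi$ determines $\cP$.

\begin{lem}\label{Lem:Split}
Suppose that $L_\Pi$ has CIP.
Let $\alpha = \alpha_0 \beta \alpha_1 \in \cP$, where $\beta$ ends with $\sS$, and $\alpha_0$ is empty or ends with $\sS$.
Then $\beta \in \cP$ and $\alpha_0 \sS \alpha_1 \in \cP$.
\end{lem}
\begin{proof}
Let $i := |\alpha_0|$ and $j := |\alpha_0 \beta|$.
The logic $L_\Pi$ contains
\[
	\bigwedge_{i < k \leq j} H_k \to \Bigl( \bigwedge_{k \leq i \text{ or } k > j} H_k \to p_0 \rhd p_m \Bigr).
\]
Let $\theta$ be an interpolant, so that $v(\theta) \subseteq \{p_i, p_j\}$.

Extend the structure above by a separate $R$-chain $D$ of $m + 1$ new successors of $w$, at which all variables are false.
For $y \neq w$, let $S_y$ be the total relation on $R[y]$.
We define two models $M_1$ and $M_2$ by generating $S_w$ from two different relations $T_w$.
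Both relations contain $\{x_i, x_j\} \times D$.
For $M_1$, we add the edges of $\beta$.
For $M_2$, we add the edges of $\alpha_0$ and $\alpha_1$, and also the pair $(x_i, x_j)$ if $\beta \in \cP$.

We claim that $M_1$ and $M_2$ agree at $w$ on all formulas in $p_i$ and $p_j$.
They clearly agree at the other points.
Call a point of $R[w] \setminus \{x_i, x_j\}$ \textit{plain}.
The only $R$-predecessor of $x_i$ or $x_j$ is $w$.
So each plain point $x$ generates a chain on which $p_i$ and $p_j$ are false.
This chain is isomorphic to the one generated by some $d \in D$, and thus $x$ and $d$ agree on these formulas.

The set $S_w[d]$ is the same in both models and arises only from words without $\sS$.
Hence, in either model, if $S_w[d]$ meets such a formula, then so does $S_w[x]$.
Therefore the plain points outside $D$ do not affect the truth of $A \rhd B$ at $w$.
In both models, $S_w[x_i]$ and $S_w[x_j]$ contain $D$.
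Also in both models, $x_i S_w x_j$ holds if and only if $\beta \in \cP$, each of $x_i S_w x_i$ and $x_j S_w x_j$ holds if and only if $\varepsilon \in \cP$, and $x_j S_w x_i$ fails.
The claim follows.

The premise of the implication holds at $w$ in $M_1$, so $\theta$ holds at $w$ in both models.
The remaining formulas $H_k$ hold at $w$ in $M_2$.
Hence $x_0 S_w x_m$ in $M_2$.
A path witnessing this must use the pair $(x_i, x_j)$, so $\beta \in \cP$.
Its label is $\alpha_0 \sS \alpha_1$ with some blocks of $\sR$ shortened, so $\alpha_0 \sS \alpha_1 \in \cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:B}.2]
By Theorem \ref{Thm:ULIP}, it remains to find $\Pi_0$ when $L_\Pi$ has CIP.
Lemma \ref{Lem:Split}, with $\alpha_0 = \varepsilon$ and with $\alpha_0 = \sS$, gives the following.
\begin{enumerate}
	\item[(I)] If $\beta \sS \beta' \in \cP$, then $\beta\sS \in \cP$ and $\sS\beta' \in \cP$.
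	\item[(II)] If $\sS\sR^k\sS \in \cP$ and $k \geq 0$, then $\sR^k\sS \in \cP$ and $\sS\sS \in \cP$.
\end{enumerate}
Let $\Pi_0$ consist of $\cP \cap \{\varepsilon, \sS\sS\}$ and the shortest words of $\cP$ in $\sR^+$, $\sR^+\sS$ and $\sS\sR^+$, as far as these exist.

Every word of $\cP$ without $\sS$ is in $\overline{\Pi_0}$.
Let $\alpha = \sR^{k_0}\sS\sR^{k_1} \cdots \sS\sR^{k_l} \in \cP$ with $l \geq 1$.
By (I), the words $\sR^{k_0}\sS$, $\sS\sR^{k_l}$ and $\sS\sR^{k_i}\sS$ $(0 < i < l)$ are in $\cP$.
By (II), so are all $\sR^{k_i}\sS$ with $i < l$, and so is $\sS\sS$ if $l \geq 2$.
Hence $\overline{\Pi_0}$ contains $\sS\sR^{k_l}$, then $\sS^l\sR^{k_l}$, and then $\alpha$.
Thus $\cP = \overline{\Pi_0}$.

By Fact \ref{Fact:IKO}.1, $L_\Pi$ has FPP, so $\cP$ intersects the three sets of part 1.
The first set shows that $\Pi_0$ contains some $\sR^n$ or $\sR^a\sS$.
The third set and (I) show that it contains some $\sS\sR^b$.
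If $\sS\sS \in \Pi_0$, then $\sS\sR^b\sS \in \cP$, so $\sR^b\sS \in \cP$ by (II).
Then $\Pi_0$ contains $\sR^a\sS$ for some $a \leq b$.
Hence $\Pi_0$ is basic.
\end{proof}

\begin{cor}
Continuum many path logics have FPP, and only countably many have CIP.
\end{cor}
\begin{proof}
For a set $K$ of positive integers, let $\Pi := \{\sR^3, \sS\sR^3\} \cup \{\sR\sS^k\sR : k \in K\}$.
Then $L_\Pi$ has FPP.
The words of $\cP$ with exactly two letters $\sR$ are the words $\sR\sS^k\sR$ with $k \in K$, so these logics are distinct.
There are only countably many basic sets.
\end{proof}

\subsection{Counter models for logics that are not path logics}

Here we use generalized Veltman semantics (see \cite{KO21}) in the following form.
Let $R$ be transitive and conversely well-founded.
For each $w$, let $J_w$ be a monotone map from subsets of $W$ to subsets of $R[w]$ with $J_w(\emptyset) = \emptyset$.
Put $w \Vdash A \rhd B$ if $[A] \cap R[w] \subseteq J_w([B])$.
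Such a frame validates $\IL^-$.
It validates each schema below if the corresponding condition holds for all $w$ and $Y$.
\begin{description}
	\item[$\J{1}$] $Y \cap R[w] \subseteq J_w(Y)$;
	\item[$\J{2}$] $J_w\bigl(J_w(Y) \cup (W \setminus R[w])\bigr) \subseteq J_w(Y)$;
	\item[$\J{4}$] $J_w(W \setminus R[w]) = \emptyset$;
	\item[$\J{4}_+$] $J_w(Y) = J_w(Y \cap R[w])$;
	\item[$\J{5}$] if $w R x R y$ and $y \in Y$, then $x \in J_w(Y)$.
\end{description}

\begin{thm}\label{Thm:J2FP}
The formula $\top \rhd (\Box \bot \lor \neg p)$ has no fixed point in $\IL^-(\J{2}, \J{4}_+, \J{5})$.
\end{thm}
\begin{proof}
Let $W = \omega$, and let $w R x$ if and only if $w > x$.
For $0 < x < w$, put $x \in J_w(Y)$ if $Y \cap R[w] \neq \emptyset$.
For $w > 0$, put $0 \in J_w(Y)$ if $\{0, w - 1\} \subseteq Y$.
This frame validates $\J{4}_+$ and $\J{5}$.
It validates $\J{2}$ because $0 \in J_w(J_w(Y))$ implies $0 \in J_w(Y)$, and $J_w(Y) \neq \emptyset$ implies $Y \cap R[w] \neq \emptyset$.

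The truth value of each variable-free formula is eventually constant on $\omega$.
This is proved by induction, and only the case $A \rhd B$ needs an argument.
If $[A] = \emptyset$, the formula is always true.
If $[A] \neq \emptyset = [B]$, it is eventually false.
Otherwise, for large $w$, it holds at $w$ if and only if $0 \nVdash A$ or $\{0, w - 1\} \subseteq [B]$.

However, for $w \geq 2$, a fixed point would hold at $w$ if and only if it fails at $w - 1$.
\end{proof}

Without $\J{4}_+$, the failure of FPP does not imply the failure of CIP.
So we need a direct argument for $\IL^-(\J{2}, \J{5}^n)$.

\begin{thm}\label{Thm:J2CIP}
No logic $L$ with $\IL^-(\J{2}) \subseteq L \subseteq \IL^-(\J{2}, \J{4}_+, \J{5})$ has CIP.
\end{thm}
\begin{proof}
By $\R{1}$, $\J{3}$ and $\J{2}$, the logic $L$ proves
\[
	(q_1 \rhd (q_2 \lor p)) \land (p \rhd q_3) \to \bigl(q_2 \rhd (q_3 \lor r) \to q_1 \rhd (q_3 \lor r)\bigr).
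\]
Take a root $w$ with five successors $1, \ldots, 5$ that have no successors.
Let $q_1, q_2, q_3, p, r$ be true only at $1, 2, 3, 4, 5$, respectively.
Define two maps $J$ and $J'$ at $w$ by the following clauses, and no others:
\begin{align*}
	1 \in J(Y) & \iff \{2, 4\} \subseteq Y \text{ or } \{3, 5\} \subseteq Y; \\
	1 \in J'(Y) & \iff \{2, 4\} \subseteq Y \text{ or } \{3, 4\} \subseteq Y; \\
	2 \in J(Y) & \iff 2 \in J'(Y) \iff 5 \in Y; \\
	4 \in J(Y) & \iff 3 \in Y.
\end{align*}
We have $J'(J'(Y)) = \emptyset$ and $J(J(Y)) \subseteq \{1\}$, and $1 \in J(J(Y))$ implies $\{3, 5\} \subseteq Y$.
So both frames validate $\IL^-(\J{2}, \J{4}_+, \J{5})$.
The premise of the implication holds at $w$ with $J$, and the conclusion fails at $w$ with $J'$.

Formulas in $q_1, q_2, q_3$ do not distinguish $4$ from $5$.
Let $X, Y \subseteq \{1, \ldots, 5\}$ each contain both or neither of these points.
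Then $J(Y)$ and $J'(Y)$ agree on $\{1, 2, 3\}$, and neither contains $5$.
So $X \subseteq J(Y)$ if and only if $X \subseteq J'(Y)$.
Hence the two models agree at $w$ on all formulas in $q_1, q_2, q_3$, and there is no interpolant.
\end{proof}

\begin{prop}\label{Prop:UFP}
UFP holds for neither $\IL^-(\J{2}, \J{5})$ nor $\IL^-(\J{1}, \J{4}, \J{5})$.
\end{prop}
\begin{proof}
In both frames below, only $w$ has successors.
For the first logic, let $W = \{w, x, y\}$ and $R[w] = \{x\}$, and put $x \in J_w(Y)$ if $\{x, y\} \subseteq Y$.
Take $A(p) \equiv \top \rhd p$.

For the second, let $W = \{w, x, x', y\}$ and $R[w] = \{x, x'\}$.
Let $J_w(Y)$ be $Y \cap R[w]$, with $x$ added if $\{x', y\} \subseteq Y$.
Let $r$ be true exactly at $x'$ and $y$, and take $A(p) \equiv \top \rhd (p \land r)$.

Each frame validates the corresponding logic.
In both, let $p$ be true everywhere, and let $q$ be true exactly on $R[w]$.
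Then $w \Vdash \boxdot(p \leftrightarrow A(p)) \land \boxdot(q \leftrightarrow A(q)) \land p \land \neg q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:A}]
By Fact \ref{Fact:KO}, each logic in question appears in Table \ref{Tab1}.
The positive entries follow from Fact \ref{Fact:IKO}.1, Lemma \ref{Lem:Sys}, Theorem \ref{Thm:ULIP}.2 and Corollary \ref{Cor:J2+}.

Each logic with a negative entry for UFP is contained in one of the logics of Proposition \ref{Prop:UFP}.
The logics in the last three rows are contained in $\IL^-(\J{1}, \J{5})$ or $\CL$, so Fact \ref{Fact:IKO}.2 applies to them.
The logics in rows two to five are contained in $\IL^-(\J{2}, \J{4}_+, \J{5})$ or $\IL^-(\J{1}, \J{4}_+, \J{5})$.
They lack FPP by Theorem \ref{Thm:J2FP} and Fact \ref{Fact:IKO}.3.
Finally, CIP fails in row three by Fact \ref{Fact:IKO}.1, and in rows two and four by Theorem \ref{Thm:J2CIP}.
\end{proof}

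\section{Undecidability of FPP and CIP}\label{Sec:Und}

We adapt the simulation of Minsky machines that Chagrov \cite{Cha90} used for extensions of $\GL$.
Let $M$ be a two-counter machine with states $0, \ldots, h$, where $h$ is the halting state.
Its configurations are triples of a state and two counter values.
It is undecidable whether $M$ halts from $(0, 0, 0)$ \cite{Min67}.

For $i = 0, 1, 2$ and a state $s$, define
\begin{align*}
	D_i & :\equiv (\top \rhd \Diamond \top) \land \Diamond^{i+2} \top \land \Box^{i+3} \bot, \\
	E_i(A) & :\equiv (D_i \rhd \Diamond^5 A) \land \neg(D_i \rhd \Diamond^6 A), \\
	K_s(A, B) & :\equiv \Diamond \bigl(E_0(\Diamond^s \top) \land E_1(A) \land E_2(B)\bigr).
\end{align*}
Let $\Gamma$ be the conjunction of $K_0(\top, \top)$, $\neg K_h(p, q)$ and the following formulas.
\begin{itemize}
	\item If in state $s$ the machine increments the first counter and goes to $s'$, we take $K_s(p, q) \to K_{s'}(\Diamond p, q)$.
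	\item If in state $s$ it goes to $s'$ when the first counter is zero, and otherwise decrements it and goes to $s''$, we take $K_s(\top, q) \to K_{s'}(\top, q)$ and $K_s(\Diamond p, q) \to K_{s''}(p, q)$.
	\item Instructions for the second counter are treated symmetrically.
\end{itemize}
The formula $\Gamma \lor (\Diamond r \rhd r)$ is a theorem of $\IL$.
Let $L_M := \CL(\Gamma \lor (\Diamond r \rhd r))$.

\begin{lem}\label{Lem:Halt}
If $M$ halts, then $L_M = \IL$.
\end{lem}
\begin{proof}
By induction on the computation, $L_M \vdash (\Diamond r \rhd r) \lor K_s(\Diamond^k \top, \Diamond^l \top)$ for every reachable configuration $(s, k, l)$.
For $s = h$, this gives $L_M \vdash \Diamond r \rhd r$.
\end{proof}

\begin{lem}\label{Lem:NoHalt}
If $M$ does not halt, then $L_M$ does not have FPP.
\end{lem}
\begin{proof}
We define a Veltman frame with points $a_j$ and $w_j$ $(j \in \omega)$, $b_i$ $(i \leq 2)$, and $y_c$ for each reachable configuration $c = (c_0, c_1, c_2)$.
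\begin{itemize}
	\item $R[a_j] = \{a_k : k < j\}$, and $S_{a_j}$ is the reflexive closure of $R$ on this set.
	\item $R[b_i] = \{a_0, \ldots, a_{i+1}\}$, and $S_{b_i}$ is the total relation on this set.
	\item $R[y_c]$ consists of all $a_k$ and $b_i$. The relation $S_{y_c}$ is the reflexive closure of $R$ on this set, together with the pairs $(b_i, a_k)$ for $k \leq c_i + 5$.
	\item $R[w_j]$ consists of all $a_k$, $b_i$ and $y_c$, and the points $w_k$ with $k < j$. The relation $S_{w_j}$ is the identity on this set, together with $(a_0, w_{j-1})$ if $j \geq 1$.
\end{itemize}
Every $S_w$ is a preorder, so the frame validates $\CL$.
The formula $\Diamond r \rhd r$ is valid at all points other than the $w_j$.
We show that $\Gamma$ is valid at the $w_j$.

Fix a valuation, and let $\mu(A)$ be the least $j$ with $a_j \Vdash A$, or $\infty$ if there is none.
Then $\mu(\top) = 0$ and $\mu(\Diamond A) = \mu(A) + 1$.
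Among the points $a_k$ and $b_l$, the formula $D_i$ holds only at $b_i$.
Moreover $b_i \Vdash \Box^5 \bot$.
Hence $y_c \Vdash E_i(A)$ if and only if $\mu(A) = c_i$.

The formula $E_0(A)$ fails at the points $a_k$ and $b_l$, since they have no successor satisfying $D_0$.
It fails at $w_k$, since $S_{w_k}[b_0] = \{b_0\}$.
Therefore $w_j \Vdash K_s(A, B)$ if and only if $(s, \mu(A), \mu(B))$ is reachable.
It follows that $w_j \Vdash \Gamma$, and the frame validates $L_M$.

For $j \geq 1$, we have $w_j \Vdash A \rhd B$ if and only if both of the following hold: $A \to B$ is true throughout $R[w_j] \setminus \{a_0\}$; and $a_0 \Vdash A \to B$ or $w_{j-1} \Vdash B$.
Once the first condition fails, it fails for all larger $j$, and the same is true of any formula $\Box A$.
By induction, each variable-free formula has an eventually constant value on the $w_j$.
But $\Box \bot \rhd (\Diamond \top \land \neg p)$ holds at $w_j$ if and only if $w_{j-1} \nVdash p$.
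So this formula has no fixed point in $L_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:C}]
If $M$ halts, then $L_M$ has FPP, CIP and ULIP by Lemma \ref{Lem:Halt} and Corollary \ref{Cor:J2+}.
Otherwise it has none of them, by Lemma \ref{Lem:NoHalt} and Fact \ref{Fact:IKO}.1.
\end{proof}

\section{Concluding remarks}

For the twelve logics of \cite{IKO24}, FPP and CIP coincide and require both $\J{2}_+$ and $\J{5}$.
In the larger families considered here, neither property implies the other, and neither schema is necessary.
For example, the path logic $\IL^-(\J{4}_+, \J{l}^1, \J{r}^1)$ of the basic set $\{\sR\sS, \sS\sR\}$ has FPP and ULIP.
It proves none of $\J{1}$, $\J{2}$ and $\J{5}^n$, because the closure of this set contains none of $\varepsilon$, $\sS\sS$ and $\sR^n$.

For finite $\Pi$, the language $\cP$ is context-free.
So the criterion of Theorem \ref{Thm:B}.1 is decidable.
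The criterion of Theorem \ref{Thm:B}.2 is also decidable: one computes the set $\Pi_0$ defined in its proof, and checks that $\Pi_0$ is basic and $\Pi \subseteq \overline{\Pi_0}$.
By Theorem \ref{Thm:C}, no decidable criterion covers all finitely axiomatized sublogics of $\IL$.
We have not treated the following two intermediate classes.

\begin{prob}\leavevmode
\begin{enumerate}
	\item Which logics obtained from $\IL^-$ or $\IL^-(\J{4})$ by adding schemata from Table \ref{Tab2} have CIP, when $\J{4}_+$ is not derivable and $\J{l}^a$ or $\J{r}^b$ is present?
	\item Are FPP and CIP decidable for the logics of classes of Veltman frames defined by finitely many universal Horn sentences that hold in all frames of $\IL$?
\end{enumerate}
\end{prob}

\begin{thebibliography}{99}

\bibitem{ALM21}
Bahareh Afshari, Graham~E. Leigh, and Guillermo Men\'endez Turata.
\newblock Uniform interpolation from cyclic proofs: the case of modal mu-calculus.
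\newblock In {\em TABLEAUX 2021}. Springer, 2021.

\bibitem{Ajt83}
Mikl\'os Ajtai.
\newblock $\Sigma^1_1$-formulae on finite structures.
\newblock {\em Annals of Pure and Applied Logic}, 24(1):1--48, 1983.

\bibitem{AHD01}
Carlos Areces, Eva Hoogland, and Dick de~Jongh.
\newblock Interpolation, definability and fixed points in interpretability logics.
\newblock In {\em Advances in Modal Logic, Vol.~2}, pages 35--58. CSLI, 2001.

\bibitem{Cha90}
Alexander~V. Chagrov.
\newblock Undecidable properties of extensions of a provability logic. II.
\newblock {\em Algebra and Logic}, 29:406--413, 1990.

\bibitem{DH00}
Giovanna D'Agostino and Marco Hollenberg.
\newblock Logical questions concerning the $\mu$-calculus: interpolation, Lyndon and {\L}o\'s--Tarski.
\newblock {\em The Journal of Symbolic Logic}, 65(1):310--332, 2000.

\bibitem{DeJVel90}
Dick de~Jongh and Frank Veltman.
\newblock Provability logics for relative interpretability.
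\newblock In {\em Mathematical Logic}, pages 31--42. Plenum Press, 1990.

\bibitem{DeJVis91}
Dick de~Jongh and Albert Visser.
\newblock Explicit fixed points in interpretability logic.
\newblock {\em Studia Logica}, 50(1):39--49, 1991.

\bibitem{FSS84}
Merrick Furst, James~B. Saxe, and Michael Sipser.
\newblock Parity, circuits, and the polynomial-time hierarchy.
\newblock {\em Mathematical Systems Theory}, 17:13--27, 1984.

\bibitem{HSS25}
Sebastijan Horvat, Borja Sierra~Miranda, and Thomas Studer.
\newblock Uniform interpolation for interpretability logic.
\newblock arXiv:2511.01428.

\bibitem{IKO24}
Sohei Iwata, Taishi Kurahashi, and Yuya Okawa.
\newblock The fixed point and the Craig interpolation properties for sublogics of $\mathbf{IL}$.
\newblock {\em Archive for Mathematical Logic}, 63:1--37, 2024. arXiv:2007.05427.

\bibitem{IKO22}
Sohei Iwata, Taishi Kurahashi, and Yuya Okawa.
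\newblock The persistence principle over weak interpretability logic.
\newblock arXiv:2203.02183.

\bibitem{Kur20}
Taishi Kurahashi.
\newblock Uniform Lyndon interpolation property in propositional modal logics.
\newblock {\em Archive for Mathematical Logic}, 59:659--678, 2020.

\bibitem{KO21}
Taishi Kurahashi and Yuya Okawa.
\newblock Modal completeness of sublogics of the interpretability logic $\mathbf{IL}$.
\newblock {\em Mathematical Logic Quarterly}, 67(2):164--185, 2021.

\bibitem{Min67}
Marvin~L. Minsky.
\newblock {\em Computation: Finite and Infinite Machines}.
\newblock Prentice-Hall, 1967.

\bibitem{Oka}
Yuya Okawa.
\newblock Fixed point theorems for $\IL^-(\J{2}_+, \J{5}^n)$ and $\IL^-(\J{4}, \J{5}^n)$, as reported in \cite[Section 2]{IKO22}.

\bibitem{Sam76}
Giovanni Sambin.
\newblock An effective fixed-point theorem in intuitionistic diagonalizable algebras.
\newblock {\em Studia Logica}, 35(4):345--361, 1976.

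\bibitem{SS26}
Borja Sierra~Miranda and Thomas Studer.
\newblock Proof theory and interpolation for Sacchetti's logics.
\newblock arXiv:2607.06359.

\bibitem{Smo78}
Craig Smory\'nski.
\newblock Beth's theorem and self-referential sentences.
\newblock In {\em Logic Colloquium '77}, pages 253--261. North-Holland, 1978.

\bibitem{Vis96}
Albert Visser.
\newblock Uniform interpolation and layered bisimulation.
\newblock In {\em G\"odel '96}, Lecture Notes in Logic 6, pages 139--164. Springer, 1996.

\end{thebibliography}

\end{document}
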